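\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture*}{Conjecture}

\DeclareMathOperator{\ill}{ill}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sub}{\subseteq}

\title{Localization in the illumination problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for large $n$, every isotropic convex body in $\RR^n$ can be covered by fewer than $2^n$ sets, each of which is either a smaller homothetic copy of the body or a Euclidean ball of radius $n^{1/4}\ln^2 n$. It follows that every convex body can be covered by smaller homothetic copies whose ratios satisfy $\sum\lambda_i^p<2^n$ with $p=n^{1/2+o(1)}$. The Levi-Hadwiger-Boltyanski conjecture corresponds to $p=0$, whereas the volume bound requires $p>n/2$. We also verify the conjecture for real and complex polytopes whose vertices do not cluster, and we lower the factor $n\ln n$ in the general bound to $n^{1/2+o(1)}$ for polytopes with separated vertices. The conjecture itself remains open.
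\end{abstract}

\section{Introduction}

\subsection{The illumination problem}

Let $K\sub\RR^n$ be a convex body. A vector $v$ \emph{illuminates} $x\in\partial K$ if $x+tv\in\Int(K)$ for some $t>0$. We write $\ill(K)$ for the least number of vectors that together illuminate $\partial K$. By a theorem of Boltyanski \cite{Bol}, this is also the least number of smaller positive homothetic copies of $K$ that cover $K$. The following conjecture goes back to Levi \cite{Levi} and Hadwiger \cite{Had}.

\begin{conjecture*}
Every convex body $K\sub\RR^n$ satisfies $\ill(K)\le 2^n$, and parallelotopes are the only bodies attaining this bound.
\end{conjecture*}

The planar case is due to Levi, and a proof in dimension three has recently appeared \cite{AHZ}. We refer to \cite{RSS} for the history of the problem and the classes of bodies for which it is settled.

Rotem, Schejter and Slomka \cite{RSS} studied the problem for complex convex bodies, that is, unit balls of norms on $\CC^d$. They computed the illumination number of the polydisc and conjectured that it is the largest possible. This is true among complex zonoids \cite{RSS} and complex $1$-symmetric bodies \cite{RSS2}, but Schejter \cite{Sch} showed that it fails in general. We work with arbitrary convex bodies. Throughout, $n$ is the real dimension, so $n=2d$ in the complex case.

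\subsection{The fractional problem and the volume bound}

In the fractional problem of Nasz\'odi \cite{Nas}, directions carry weights, and every boundary point must receive total weight at least $1$. Gorodzha \cite{Gor} proved that total weight $2^n$ always suffices, and deduced that
\begin{equation}\label{eq:gor}
\ill(K)\le 2^n\bigl(n\ln n+n\ln\ln n+O(n)\bigr).
\end{equation}
This superseded the bounds obtained in \cite{HSTV,CHMT} from thin-shell and slicing estimates.

His argument gives a fractional covering of $K$ by translates of $\lambda K$ whose total weight is at most the volume ratio $(1+1/\lambda)^n$. This ratio is never below $2^n$ for $\lambda\le1$. To obtain a covering with fewer than $2^n$ pieces, one therefore needs to know for which subsets of $K$ the volume bound is nearly tight. The purpose of this article is to show that such subsets are confined to a small part of $K$, just as they are confined to the vicinity of the vertices when $K$ is a cube.

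\subsection{Main results}

We say that $K$ is \emph{isotropic} if a uniformly distributed random point of $K$ has mean zero and identity covariance matrix. Every convex body has an isotropic affine image, and a typical point of that image has Euclidean norm about $\sqrt n$. The letters $c,C$ denote positive absolute constants, and $n_0$ is a sufficiently large absolute constant.

\subsubsection{Localization}

Our main result is proved in Sections \ref{sec:separated} and \ref{sec:localization}.

\begin{theorem}\label{thm:main}
Let $n\ge n_0$, let $\ln n\le s\le \sqrt n/\ln^2 n$, and set
\[
R=n^{1/4}\sqrt{s}\,\ln n .
\]
Then every isotropic convex body $K\sub\RR^n$ can be covered by at most $2^ne^{-s}$ translates of $(1-\frac1n)K$ together with at most $2^ne^{-s}$ Euclidean balls of radius $R$.
\end{theorem}

\subsubsection{Covering by copies of different sizes}

For $p\ge0$ define
\[
N_p(K)=\inf\Bigl\{\sum_{i=1}^N\lambda_i^p\ :\ K\sub\bigcup_{i=1}^N(x_i+\lambda_iK),\ \ 0<\lambda_i<1\Bigr\}.
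\]
Thus $N_0(K)=\ill(K)$ and $N_p(K)$ is non-increasing in $p$, so the conjecture predicts that $N_p(K)\le2^n$ for every $p$. The volume bound does not go below $2^n$ for any $p\le n/2$, since in this range
\[
(1+1/\lambda)^n\lambda^p\ge(\lambda^{1/2}+\lambda^{-1/2})^n\ge2^n .
\]
In Section \ref{sec:sizes} we bring the exponent down to $n^{1/2+o(1)}$ for all convex bodies.

\begin{theorem}\label{thm:weighted}
There is an absolute constant $\alpha$ such that for $n\ge n_0$, every convex body $K\sub\RR^n$ and every $p$ with $\sqrt n\ln^\alpha n\le p\le n$,
\[
N_p(K)\le 2^n\exp\Bigl(-\frac{p}{\sqrt n\,\ln^\alpha n}\Bigr)<2^n .
\]
\end{theorem}

\subsubsection{Illumination of polytopes}

A \emph{complex polytope} is a convex body of the form $\conv\{e^{i\theta}x: x\in A,\ \theta\in\RR\}\sub\CC^d$ with $A$ finite. We say that it is generated by $A$, and we call the sets $\{e^{i\theta}x:\theta\in\RR\}$, $x\in A$, its vertex circles.

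Theorem \ref{thm:main} yields a local sufficient condition for the conjecture. It involves no symmetry assumption and no bound on the total number of vertices.

\begin{theorem}\label{thm:local}
Let $n,s,R$ and $K$ be as in Theorem \ref{thm:main}. Suppose that the extreme points of $K$ in any one ball of radius $R$ can be illuminated by $j$ directions. Then
\[
\ill(K)\le(j+1)\,e^{-s}\,2^n .
\]
In particular, $\ill(K)<2^n$ for every real or complex polytope such that, in isotropic position, each ball of radius $n^{1/4}\ln^2n$ meets at most $\frac14n^{\ln n}$ vertices or vertex circles, respectively.
\end{theorem}

Call a set $A\sub K$ \emph{$\epsilon$-separated} if no translate of $\epsilon K$ contains two of its points. This affine invariant condition holds for the vertices of the cube for every $\epsilon<1$.

\begin{theorem}\label{thm:polytopes}
Let $n\ge n_0$ and $0<\epsilon<1$. Let $K\sub\RR^n$ be a polytope whose vertex set is $\epsilon$-separated, or a complex polytope generated by an $\epsilon$-separated set. Then, with $\alpha$ as in Theorem \ref{thm:weighted},
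\[
\ill(K)\le \epsilon^{-2}\,2^n\sqrt n\,\ln^\alpha n .
\]
\end{theorem}

For example, this applies with $\epsilon=\frac1{2j}$ to every lattice polytope in $[0,j]^n$. For such polytopes it improves \eqref{eq:gor} by a power of $n$ whenever $j\le n^{1/4-c}$. Theorems \ref{thm:local} and \ref{thm:polytopes} are proved in Section \ref{sec:polytopes}.

We stress that we do not prove the illumination conjecture, nor do we improve \eqref{eq:gor} for an arbitrary convex body. See Remark \ref{rem:limits} for what is missing.

\section{Separated sets which are hard to cover}\label{sec:separated}

In this section and the next, $n,s,R$ and $K$ are as in Theorem \ref{thm:main}, and we use freely that $n$ is large. We write $B$ for the Euclidean unit ball and $Y$ for a uniformly distributed random point of $K$. Set
\[
\lambda=1-\frac3n,\qquad T=\lambda K,\qquad \Omega=K+T=(1+\lambda)K,\qquad \tau=\vol(T).
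\]
Since $1+1/\lambda\le2(1+2/n)$, we have
\begin{equation}\label{eq:ratio}
\vol(\Omega)\le 8\cdot2^n\tau .
\end{equation}
Our goal is the following packing estimate.

\begin{proposition}\label{prop:packing}
Let $P\sub K$ be a finite set whose points are at mutual distance greater than $R/2$. If no translate of $T$ contains more than $n^2$ points of $P$, then $\#P\le2^ne^{-s}$.
\end{proposition}

This should be compared with the theorem of Danzer and Gr\"unbaum \cite{DG} that an antipodal set has at most $2^n$ points. As in their proof, we study the translates $x+T$, $x\in P$, inside $\Omega$. Here they may overlap, and the point is to show that the overlaps are negligible.

An overlap is an identity $z=x+y=x'+y'$ with $y,y'\in T$. Exchanging $y$ and $y'$ produces the arithmetic progression $x'+y,\ z,\ x+y'$ in $\Omega$, with difference $x-x'$. Almost all of $\Omega$ lies in a thin spherical shell, and such a shell contains no progression with a large difference. This is Behrend's observation \cite{Beh}. Thin-shell estimates were first applied to the covering problem, in a different way, in \cite{HSTV}. To gain the factor $e^{-s}$, we count overlaps modulo a subspace whose dimension is proportional to $s$.

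\subsection{The overlap identity}

The first lemma is a form of Gorodzha's energy argument \cite[Proposition 1]{Gor}.

\begin{lemma}\label{lem:energy}
Let $P\sub K$ consist of $N\ge1$ points, let $L$ be the largest number of them in a translate of $T$, and let $g=\sum_{x\in P}\one_{x+T}$. Then
\[
\int g^2\le LN\tau\qquad\text{and}\qquad L\ge\frac{N}{8\cdot2^n}.
\]
\end{lemma}

\begin{proof}
Let $f=\sum_{x\in P}\one_{T-x}$, so that $f(v)=\#\{x\in P:x+v\in T\}\le L$. Translation by $-x-x'$ maps $(x+T)\cap(x'+T)$ onto $(T-x')\cap(T-x)$. Hence
\[
\int g^2=\int f^2\le L\int f=LN\tau.
\]
On the other hand, $g$ is supported on $\Omega$, so $\int g^2\ge(N\tau)^2/\vol(\Omega)$ by the Cauchy-Schwarz inequality. The second claim now follows from \eqref{eq:ratio}.
\end{proof}

\subsection{Typical points of a convex body}

We need three known facts.

\begin{fact}[\cite{KLS}]\label{fact:radii}
We have $B\sub K\sub(n+1)B$.
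\end{fact}

The next one combines Klartag's bound $C\ln n$ on the Poincar\'e constant of $Y$ \cite{Kla} with the concentration inequality of Gromov and Milman \cite{GM}.

\begin{fact}\label{fact:conc}
For every $1$-Lipschitz function $F:\RR^n\to\RR$ and every $t>0$,
\[
\PP\bigl(|F(Y)-\EE F(Y)|>t\bigr)\le C\exp\bigl(-ct/\sqrt{\ln n}\bigr).
\]
\end{fact}

\begin{fact}[\cite{Bor}]\label{fact:borell}
If $\varphi:[0,\infty)\to[0,\infty)$ is integrable and log-concave, then the function $p\mapsto\frac1{\Gamma(p)}\int_0^\infty t^{p-1}\varphi(t)\,dt$ is log-concave on $(0,\infty)$.
\end{fact}

Given a $k$-dimensional subspace $E$ and a convex body $Q$, write $\sigma_Q(z)=\vol_k(Q\cap(z+E))$. Note that $\sigma_{\rho K}(\rho z)=\rho^k\sigma_K(z)$ for $\rho>0$. The next lemma follows from Fact \ref{fact:borell} by an argument familiar from the study of log-concave densities; compare \cite{BM}.

\begin{lemma}\label{lem:sections}
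Let $E$ be a subspace of dimension $k$, where $1\le k<n$. There is $m>0$ such that
\[
\PP\bigl(e^{-k/6}m\le\sigma_K(Y)\le e^{k/6}m\bigr)\ge1-2e^{-k/144}.
\]
\end{lemma}

\begin{proof}
Let $D$ be the orthogonal projection of $K$ onto $E^\perp$. By the Brunn-Minkowski inequality, $\psi=\sigma_K^{1/k}$ is concave on $D$, and $\varphi(t)=\vol_{n-k}\{z\in D:\psi(z)>t\}$ is log-concave. For $p>0$ put
\[
\Phi(p)=\ln\int_D\psi^p=\ln\Bigl(p\int_0^\infty t^{p-1}\varphi(t)\,dt\Bigr).
\]
By Fact \ref{fact:borell}, $\Phi(p)-\ln\Gamma(p+1)$ is concave. Thus $\Phi''(p)\le\sum_{j\ge1}(p+j)^{-2}\le1/p$.

The projection of $Y$ onto $E^\perp$ has density proportional to $\psi^k$ on $D$. Therefore, for $|\theta|\le k/2$,
\[
\EE\,\psi(Y)^\theta=e^{\Phi(k+\theta)-\Phi(k)}\le e^{\theta\Phi'(k)+\theta^2/k}.
\]
Markov's inequality with $\theta=\pm k/12$ gives
\[
\PP\bigl(|\ln\psi(Y)-\Phi'(k)|>\tfrac16\bigr)\le2e^{k/144-k/72}=2e^{-k/144},
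\]
so we may take $m=e^{k\Phi'(k)}$.
\end{proof}

\subsection{Proof of the packing estimate}

\begin{proof}[Proof of Proposition \ref{prop:packing}]
Suppose that $N=\#P>2^ne^{-s}$. By \eqref{eq:ratio},
\begin{equation}\label{eq:omega}
\vol(\Omega)\le8e^sN\tau .
\end{equation}
Let $g=\sum_{x\in P}\one_{x+T}$, and let $F\sub\Omega$ be a Borel set with $\vol(F)\le\delta\vol(\Omega)$. By the Cauchy-Schwarz inequality, Lemma \ref{lem:energy} and the bound $8n^2\le e^{3s}$,
\begin{equation}\label{eq:small}
\int_Fg\le\bigl(n^2N\tau\cdot8\delta e^sN\tau\bigr)^{1/2}\le e^{2s}\sqrt\delta\,N\tau .
\end{equation}

\paragraph{Step I: The typical sets.}
Let $k=\lceil1000s\rceil<n$. Fix any $k$-dimensional subspace $E$, and let $\pi_E$ be the orthogonal projection onto it. Put $t=C_1k\ln^{3/2}n$, where $C_1$ is a large absolute constant. We apply Fact \ref{fact:conc} to $|y|$ and to $|\pi_Ey|$, noting that $\EE|\pi_EY|\le\sqrt k\le t/2$. With probability at least $1-n^{-10k}$ we then have both $\bigl||Y|-\EE|Y|\bigr|\le t$ and $|\pi_EY|\le t$.

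Set $r=(1+\lambda)\EE|Y|\le2\sqrt n$ and
\[
S=\bigl\{z\in\Omega:\ \bigl||z|-r\bigr|\le2t,\ \ |\pi_Ez|\le2t\bigr\}.
\]
Then $\vol(\Omega\setminus S)\le n^{-10k}\vol(\Omega)$, and \eqref{eq:small} gives
\begin{equation}\label{eq:outside}
\int_{\Omega\setminus S}g\le e^{2s}n^{-5k}N\tau .
\end{equation}
Since $t\le Cs\ln^{3/2}n$ and $n$ is large, we have
\begin{equation}\label{eq:t}
t\le\sqrt n\qquad\text{and}\qquad 64\,t\sqrt n\le R^2/4 .
\end{equation}
In particular,
\begin{equation}\label{eq:shell}
\bigl||z|^2-|z'|^2\bigr|\le4t\cdot2(r+2t)\le32\,t\sqrt n\qquad\text{for all }z,z'\in S .
\end{equation}

Next, take $m$ from Lemma \ref{lem:sections}, set $a=\lambda^ke^{k/6}m$ and $b=(1+\lambda)^ke^{-k/6}m$, and define
\[
T_0=\{y\in T:\sigma_T(y)\le a\},\qquad S_0=\{z\in S:\sigma_\Omega(z)\ge b\}.
\]
The relative volumes of $T\setminus T_0$ in $T$ and of $\Omega\setminus S_0$ in $\Omega$ are both at most $2e^{-k/144}+n^{-10k}\le e^{-6s}$. We claim that
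\begin{equation}\label{eq:ab}
b\ge e^{k/3}a\qquad\text{and}\qquad a\ge n^{-3k}.
\end{equation}
The first inequality holds because $b/a\ge2^ke^{-k/3}$ and $\ln2>2/3$. For the second, note that $Y\in(1-\frac1{4n})K$ with probability at least $3/4$. In that event $Y+\frac1{4n}B\sub K$ by Fact \ref{fact:radii}, so $K\cap(Y+E)$ contains a $k$-dimensional cube of side $n^{-2}$. This event intersects the one in Lemma \ref{lem:sections}. Hence $e^{k/6}m\ge n^{-2k}$, and $a\ge\lambda^kn^{-2k}\ge n^{-3k}$.

\paragraph{Step II: There are many overlaps modulo $E$.}
For $x\in P$ and $\zeta\in E^\perp$ define
\[
A_x=(x+T_0)\cap S_0,\qquad h_x(\zeta)=\vol_k\bigl(A_x\cap(\zeta+E)\bigr),\qquad h=\sum_{x\in P}h_x .
\]
By \eqref{eq:small},
\[
\int_{E^\perp}h=\sum_{x\in P}\vol(A_x)\ge N\vol(T_0)-\int_{\Omega\setminus S_0}g\ge(1-e^{-6s}-e^{-s})N\tau\ge\frac{N\tau}2 .
\]
The function $h$ vanishes outside the set $\{\zeta\in E^\perp:\sigma_\Omega(\zeta)\ge b\}$, whose $(n-k)$-dimensional volume is at most $\vol(\Omega)/b$. The Cauchy-Schwarz inequality and \eqref{eq:omega} therefore give
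\begin{equation}\label{eq:lower}
\int_{E^\perp}h^2\ge\frac{b\,N\tau}{32e^s}.
\end{equation}
By the definition of $T_0$ we have $h_x\le a$ everywhere. The diagonal terms of $h^2$ thus satisfy
\begin{equation}\label{eq:diagonal}
\sum_{x\in P}\int_{E^\perp}h_x^2\le aN\tau .
\end{equation}

\paragraph{Step III: Distinct points contribute little.}
By Fubini's theorem,
\[
\sum_{x\ne x'}\int_{E^\perp}h_xh_{x'}=\int_EJ(w)\,dw,\qquad\text{where}\quad J(w)=\sum_{x\ne x'}\vol\{z\in A_x:z+w\in A_{x'}\}.
\]
Consider $w\in E$, distinct $x,x'\in P$, and $z\in A_x$ with $z+w\in A_{x'}$. Both $z$ and $z+w$ lie in $S$, so $|w|\le4t$. In particular, $J(w)=0$ when $|w|>4t$. Write
\[
z=x+y,\qquad z+w=x'+y',\qquad u=x-x',
\]
where $y,y'\in T$. Then $y'-y=u+w$. Our assumption on $P$ and \eqref{eq:t} give $|u|^2>64t\sqrt n\ge64t^2$, so $|w|\le|u|/2$. It follows that
\[
|x+y'|^2+|x'+y|^2-|x+y|^2-|x'+y'|^2=2\langle u,u+w\rangle\ge|u|^2>64\,t\sqrt n .
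\]
By \eqref{eq:shell}, at least one of the points $x+y'$ and $x'+y$ lies in $\Omega\setminus S$.

Fix $w$. We bound the contribution to $J(w)$ of the triples $(x,x',z)$ for which $x+y'\in\Omega\setminus S$, using $y'=z+w-x'$ as the variable of integration. Once $x$ and $y'$ are given, the point $x'$ must satisfy
\[
x'+(y'-x-w)=y\in T .
\]
It therefore lies in a prescribed translate of $T$, and there are at most $n^2$ choices for it. The contribution is thus at most
\[
n^2\sum_{x\in P}\vol\{y'\in T:x+y'\in\Omega\setminus S\}=n^2\int_{\Omega\setminus S}g .
\]
The triples with $x'+y\in\Omega\setminus S$ obey the same bound, because given $x'$ and $y$ we must have $x+(y-x'+w)=y'\in T$. By \eqref{eq:outside},
\[
J(w)\le2n^2e^{2s}n^{-5k}N\tau\le n^{-4k}N\tau .
\]
The ball of radius $4t$ in $E$ has volume at most $(8t)^k\le n^k$. Together with \eqref{eq:ab}, this yields
\begin{equation}\label{eq:offdiagonal}
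\sum_{x\ne x'}\int_{E^\perp}h_xh_{x'}\le n^{-3k}N\tau\le aN\tau .
\end{equation}

Combining \eqref{eq:lower}, \eqref{eq:diagonal} and \eqref{eq:offdiagonal}, we obtain $b\le64e^sa$. This contradicts \eqref{eq:ab}, since $k\ge1000s$.
\end{proof}

\section{Localization}\label{sec:localization}

We now pass from packing to covering, using the reweighting method of Clarkson \cite{Cla} and of Br\"onnimann and Goodrich \cite{BG}. The centers of the balls are chosen one at a time, and each choice doubles the weight of the translates that contain it. Proposition \ref{prop:packing} forces the process to stop early. The final weights then form an economical fractional covering of the points that remain.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X\sub K$ be a Euclidean $\frac1n$-net of $K$, and let $V$ be a Euclidean $\frac1n$-net of $2(n+1)B$. By Fact \ref{fact:radii} and the usual volume estimate, we may assume that each has at most $e^\Lambda$ points, where $\Lambda=3n\ln n$. For $v\in V$ put $Q_v=v+(1-\frac2n)K$.

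If a translate $z+T$ meets $K$, then $z\in K-T\sub2(n+1)B$. Hence $z\in v+\frac1nB\sub v+\frac1nK$ for some $v\in V$. This shows that
\begin{equation}\label{eq:net}
\text{every translate of $T$ that meets $K$ is contained in some $Q_v$.}
\end{equation}

For $P\sub X$, give each $v\in V$ the weight $\omega_P(v)=2^{\#(P\cap Q_v)}$, and let $W(P)=\sum_{v\in V}\omega_P(v)$. Set $\theta=2\Lambda e^s2^{-n}<1$. Call $x\in X$ \emph{light} for $P$ if
\[
\sum_{v\,:\,x\in Q_v}\omega_P(v)\le\theta\,W(P),
\]
and \emph{heavy} otherwise. Start with $P=\emptyset$. As long as some light point of $X$ is at distance greater than $R/2$ from every point of $P$, add one such point to $P$. Each step multiplies $W(P)$ by at most $1+\theta$.

We claim that the process stops with $\#P\le2^ne^{-s}$. Otherwise, consider the moment at which $\#P=\lfloor2^ne^{-s}\rfloor+1\le2^{n+1}e^{-s}$. For every $v\in V$ we then have
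\[
2^{\#(P\cap Q_v)}\le W(P)\le e^{\Lambda}e^{\theta\,\#P}\le e^{5\Lambda}.
\]
By \eqref{eq:net}, no translate of $T$ contains more than $5\Lambda/\ln2\le n^2$ points of $P$. This contradicts Proposition \ref{prop:packing} and proves the claim.

When the process stops, every point of $X$ is either within distance $R/2$ of $P$ or heavy. Draw $\lceil\Lambda/\theta\rceil\le2^ne^{-s}$ elements of $V$ independently, with probabilities $\omega_P(v)/W(P)$. A given heavy point lies in none of the corresponding sets $Q_v$ with probability less than $(1-\theta)^{\Lambda/\theta}\le e^{-\Lambda}$. Some outcome therefore covers all the heavy points.

We have covered $X$ by at most $2^ne^{-s}$ sets $Q_v$ and at most $2^ne^{-s}$ balls of radius $R/2$. Adding $\frac1nB$ to each of these sets gives a covering of $K$. Since $Q_v+\frac1nB\sub v+(1-\frac1n)K$ and $R/2+\frac1n\le R$, the proof is complete.
\end{proof}

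\section{Covering by copies of different sizes}\label{sec:sizes}

To replace the balls by homothetic copies of $K$, we use the $M$-estimate of Bizeul and Klartag. Write $G$ for a standard Gaussian vector in $\RR^n$, and let $\|z\|_K=\inf\{\rho>0:z\in\rho K\}$.

\begin{fact}[\cite{BK}]\label{fact:M}
There is an absolute constant $\beta>0$ such that $\EE\|G\|_K\le C\ln^\beta n$ for every isotropic convex body $K\sub\RR^n$, $n\ge2$.
\end{fact}

\begin{lemma}\label{lem:ball}
Let $K\sub\RR^n$ be isotropic and let $R,\epsilon>0$. Then $RB$ can be covered by at most $\exp\bigl(C\epsilon^{-2}R^2\ln^{2\beta}n\bigr)$ translates of $\epsilon K$.
\end{lemma}

\begin{proof}
Let $Q=K\cap(-K)$. Since $\|z\|_Q\le\|z\|_K+\|-z\|_K$, Fact \ref{fact:M} gives $\EE\|G\|_Q\le C\ln^\beta n$. By the dual Sudakov inequality \cite{PT}, $RB$ can be covered by at most $\exp\bigl(C\epsilon^{-2}R^2(\EE\|G\|_Q)^2\bigr)$ translates of the centrally-symmetric body $\epsilon Q\sub\epsilon K$.
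\end{proof}

From now on we fix $\alpha=2\beta+4$.

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
The quantity $N_p$ is affine invariant, so we may assume that $K$ is isotropic. Put
\[
s=\frac{p}{\sqrt n\,\ln^{2\beta+3}n}.
\]
Our assumption on $p$ gives $\ln n\le s\le\sqrt n/\ln^2n$. Apply Theorem \ref{thm:main}, and cover each of its balls by translates of $\frac12K$. Since $R^2=\sqrt n\,s\ln^2n$, Lemma \ref{lem:ball} shows that at most $\exp(Cp/\ln n)\le2^p$ translates are needed for each ball. Hence
\[
N_p(K)\le2^ne^{-s}+2^ne^{-s}\cdot2^p\cdot2^{-p}=2^{n+1}e^{-s}\le2^ne^{-s/\ln n},
\]
which is the stated bound.
\end{proof}

\begin{remark}
For an integer $0\le p\le n$ we have $N_p([0,1]^n)=2^{n-p}$. The upper bound comes from the $2^n$ cubes of side $\frac12$. For the lower bound, a copy of ratio $\rho<1$ meets at most one of the $2^{n-p}$ faces $\{z\}\times[0,1]^p$, $z\in\{0,1\}^{n-p}$, and covers at most a fraction $\rho^p$ of it. The base $2$ in Theorem \ref{thm:weighted} is therefore optimal for $p=o(n)$.
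\end{remark}

\section{Illumination of polytopes}\label{sec:polytopes}

We use two elementary observations. First, if $0\in\Int(K)$ and $0<\rho<1$, then the boundary points of $K$ in $v+\rho K$ are illuminated by $-v$.

Second, it suffices to illuminate the set $\ext(K)$ of extreme points \cite[Lemma 2.1]{RSS}. Indeed, any $x\in K$ can be written as $\mu x_0+(1-\mu)y$ with $x_0\in\ext(K)$, $y\in K$ and $0<\mu\le1$. If $x_0+tv\in\Int(K)$, then also $x+\mu tv\in\Int(K)$.

\subsection{Polytopes whose vertices do not cluster}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take the covering given by Theorem \ref{thm:main}. One direction for each translate of $(1-\frac1n)K$ and $j$ directions for each ball illuminate $\ext(K)$. This proves the first assertion.

For the second, take $s=\ln^2n$, so that $R=n^{1/4}\ln^2n$ and $e^s=n^{\ln n}$. A vertex is illuminated by one direction. The vertex circle through $x$ is illuminated by the three directions $-\xi x$ with $\xi^3=1$. To see this, note that for every $\theta$ one of these $\xi$ satisfies $|e^{i\theta}-t\xi|<1$ for small $t>0$, and then $(e^{i\theta}-t\xi)x\in\Int(K)$.

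Every extreme point of a complex polytope lies on a vertex circle. In both cases we may therefore take $j\le\frac34e^s$, and then $(j+1)e^{-s}<1$.
\end{proof}

\subsection{Polytopes with separated vertices}

\begin{proof}[Proof of Theorem \ref{thm:polytopes}]
We may assume that $K$ is isotropic. In the complex case this requires only a linear map, which we use to transport the complex structure.

In the real case, let $A'$ be the vertex set of $K$. In the complex case, let $A$ be the generating set and put
\[
A'=\bigl\{e^{2\pi i\ell/(7n)}x:\ x\in A,\ 1\le\ell\le7n\bigr\}.
\]
Each of these $7n$ rotated copies of $A$ is $\epsilon$-separated, because $K$ is invariant under the rotation. Thus, in both cases, a translate of $\epsilon K$ contains at most $7n$ points of $A'$. Since $\pi/7<1/2$, we also have $\ext(K)\sub A'+\frac1{2n}K$. It is therefore enough to cover $A'$ by translates of $(1-\frac1n)K$.

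Apply Theorem \ref{thm:main} with $s=\ln n$, so that $R^2=\sqrt n\ln^3n$. After we use at most $2^n$ translates, the uncovered points of $A'$ lie in at most $2^n$ balls of radius $R$. By Lemma \ref{lem:ball}, their number is at most
\[
2^n\cdot7n\cdot\exp\bigl(C\epsilon^{-2}\sqrt n\ln^{2\beta+3}n\bigr)\le2^ne^{H},\qquad\text{where}\quad H=C'\epsilon^{-2}\sqrt n\ln^{2\beta+3}n
\]
and $C'$ is an absolute constant.

We continue greedily. By Lemma \ref{lem:energy}, at every step some translate of $(1-\frac3n)K$ contains at least a fraction $1/(8\cdot2^n)$ of the uncovered points. After $\lceil8H2^n\rceil$ steps at most $2^n$ points remain, and we give each of them its own translate. Altogether we have used at most
\[
(8H+3)\,2^n\le\epsilon^{-2}\,2^n\sqrt n\ln^\alpha n
\]
translates, as claimed.
\end{proof}

\begin{remark}\label{rem:limits}
Separation was used only to count the relevant points in the balls of Theorem \ref{thm:main}. For a general body, the same argument requires a net of the extreme points at scale $1/n$. Inside a single ball such a net may have exponentially many points, and then the greedy step again costs a factor of order at least $n$. We do not know how to avoid this loss, nor whether the factor $n^{1/4}$ in the radius is necessary.
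\end{remark}

\end{document}
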